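# Attaching points beyond bipartite graphs, and an interval criterion for partial cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polat proved that a connected bipartite graph is a partial cube if and only if the set of attaching points of each of its copoints is convex. We strengthen this theorem in two directions. First, we extend it to a characterization of partial Hamming graphs among all connected graphs. Second, we show that in the bipartite case the hypothesis is needed only inside intervals: a connected bipartite graph is a partial cube as soon as each of its intervals induces a partial cube. Both results hold for finite and infinite graphs.

## 1. Introduction

Graphs are simple and connected, and may be infinite. We write $d$ for the distance in $G=(V,E)$. The *interval* $I(u,v)$ is the set of vertices on $(u,v)$-geodesics. A set is *convex* if it contains the interval between any two of its vertices, and $\operatorname{co}$ denotes the convex hull. For an edge $ab$ put
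$$W_{ab}=\{v: d(v,a)<d(v,b)\},\qquad N_{ab}=W_{ab}\cup W_{ba}.$$

The graph $G$ is a *partial Hamming graph* if there is a family of maps $\pi_i$ on $V$ such that
$$d(u,v)=|\{i:\pi_i(u)\ne\pi_i(v)\}|\qquad(u,v\in V). \tag{1}$$
It is a *partial cube* if the $\pi_i$ can be chosen to take at most two values. The partial cubes are exactly the bipartite partial Hamming graphs.

A *copoint at* $v$ is a maximal convex set $K$ not containing $v$, and $v$ is then an *attaching point* of $K$. The set of all attaching points of $K$ is
$$\operatorname{Att}(K)=\operatorname{co}(K\cup\{v\})\setminus K.$$
A graph is *Att-convex* if $\operatorname{Att}(K)$ is convex for every copoint $K$. It has *pre-hull number at most 1*, written $ph(G)\le1$, if
$$\operatorname{co}(K\cup\{v\})=\bigcup_{p,q\in K\cup\{v\}}I(p,q)$$
whenever $K$ is a copoint at $v$.

### Previous results

Djoković [7] proved that a bipartite graph is a partial cube if and only if all the sets $W_{ab}$ are convex. Another equivalent condition is that every copoint has a convex complement; see [5] for the history of this result. Polat and Sabidussi [10] showed that it suffices for the bipartite graph to be Att-convex and for every outside neighbor of a copoint to be an attaching point of it. Polat removed the second condition.

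**Theorem (Polat [9]).** *A bipartite graph is a partial cube if and only if it is Att-convex. In particular, every bipartite graph with $ph\le1$ is a partial cube.*

To our knowledge this is the strongest known result of its kind. For general graphs, Chepoi [4] proved that $G$ is a partial Hamming graph if and only if, for every edge $ab$, the sets $W_{ab}$, $W_{ba}$, $V\setminus N_{ab}$ and their pairwise unions are convex; see also Wilkeit [11]. Copoints of partial Hamming graphs have convex complements [5].

There are also results on testing the partial cube property in small convex pieces. A bipartite graph is a partial cube if the hull of every finite set is one [9], and Djoković's theorem shows at once that hulls of three vertices suffice. For two vertices, Chepoi and Tardif asked in 1994 whether every bipartite graph with convex intervals is a partial cube. Brešar and Klavžar [2] showed that the answer is no. On the positive side, Bandelt and Mulder [1] proved that a bipartite graph is a hypercube if all its intervals induce hypercubes.

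### New results

A clique $Q$ is *gated* if every vertex $v$ has a unique nearest vertex in $Q$, called its *gate*. All other vertices of $Q$ are then exactly one step farther from $v$.

**Definition.** A graph is *tame* if, for every edge $ab$, either $ab$ lies in a gated clique or $N_{ab}$ is convex.

In a bipartite graph both alternatives hold trivially, since every edge is a gated clique and $N_{ab}=V$. The tame graphs also include all clique-gated graphs [6, 8], that is, graphs whose maximal cliques are gated. Collinearity graphs of near polygons are examples.

**Theorem A.** *For any graph $G$ the following are equivalent.*

1. *$G$ is a partial Hamming graph.*
2. *$G$ is tame and Att-convex.*
3. *$G$ is tame, and any three vertices lie in a convex subgraph that is Att-convex.*

**Theorem B.** *For a bipartite graph $G$ the following are equivalent.*

1. *$G$ is a partial cube.*
2. *Every interval of $G$ induces a partial cube.*
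3. *Every interval of $G$ is contained in a connected induced subgraph that is Att-convex in its own metric.*

Polat's theorem is the bipartite case of (1)⇔(2) in Theorem A. It is also the case of Theorem B(3) in which the subgraph is always $G$ itself. Theorem B allows the subgraph to be just the interval, or the hull of its two ends. The intervals are not assumed to be convex, or even isometric.

**Corollary C.** *Every tame graph with $ph\le1$ is a partial Hamming graph. A bipartite graph is a partial cube if each of its intervals lies in a connected induced subgraph with $ph\le1$.*

Section 6 shows that tameness cannot be dropped from Theorem A, that "three" cannot be replaced by "two" there, and that Theorem B does not extend to tame graphs.

The proofs use neither Polat's theorem nor the expansions on which his proof rests. Parallelism of edges, and the use of the sets $W_{ab}$ as coordinates, are standard ideas going back to [7] and [4]. The main new steps are the control of the hull of a minimal obstruction (Lemmas 3 and 6) and the transport argument of Section 5.

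## 2. Forks in tame graphs

Throughout Sections 2 and 3, $G$ is tame. The notation $xx'$ for an edge includes an orientation. The edge $xx'$ *leaves* a set $W$ if $x\in W$ and $x'\notin W$.

The edges $aa'$ and $xx'$ are *parallel*, written $aa'\parallel xx'$, if $x\in W_{aa'}$ and $x'\in W_{a'a}$. Equivalently,
$$d(a,x)=d(a',x')=d(a,x')-1=d(a',x)-1.$$
In particular, parallelism is symmetric.

**Lemma 1.**

(a) *Suppose that $xx'$ leaves $W_{aa'}$, and let $k=d(a,x)$. Then $d(a,x')=d(a',x)=k+1$, and $aa'$ leaves $W_{xx'}$. If the two edges are not parallel, then $d(a',x')=k+1$, so that $x'\notin N_{aa'}$ and $a'\notin N_{xx'}$.*

(b) *If $t,t',t''$ form a triangle, then $W_{tt'}=W_{tt''}$.*

(c) *If $xx'$ leaves $W_{aa'}$ and is not parallel to $aa'$, there is a triangle $t,t',t''$ with $t\in I(a,x)$, $tt'\parallel aa'$ and $tt''\parallel xx'$.*

*Proof.* (a) We have $d(a',x)=k+1$, and hence
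$$k\le d(a',x')\le d(a,x')\le k+1.$$
All the assertions follow once we exclude $d(a',x')=d(a,x')=k$. In that case $x'\in I(x,a')\setminus N_{aa'}$, so $N_{aa'}$ is not convex. Thus $aa'$ lies in a gated clique, in which $a$ is the gate of $x$. The gate $q$ of $x'$ differs from $a$ and $a'$, and $d(x',q)=k-1$. Then $d(x,q)\le k$, contradicting the uniqueness of the gate of $x$.

(b) Suppose that $z\in W_{tt'}\setminus W_{tt''}$. Then $d(z,t'')=d(z,t)$. Since $t''\notin W_{tt'}$, a geodesic from $z$ to $t''$ traverses an edge $cc'$ leaving $W_{tt'}$. We obtain
$$d(t,c)\ge d(z,t)-d(z,c)=d(t'',c)=d(t'',c')+1\ge d(t,c'),$$
contrary to (a). The reverse inclusion follows by symmetry.

(c) Let $k=d(a,x)$. Suppose that $aa'$ lies in a gated clique, and let $a''$ be the gate of $x'$. By (a), $a''\notin\{a,a'\}$ and $d(x',a'')=k$. Also $d(x,a'')=k+1$, since $a$ is the gate of $x$. So the triangle $a,a',a''$ works. The case in which $xx'$ lies in a gated clique is symmetric.

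We may therefore assume that $N_{aa'}$ and $N_{xx'}$ are convex. Choose $t''\in I(x',a)\cap I(x',a')$ with $h=d(x',t'')$ maximum, and put $m=k-h$. Then $d(t'',a)=d(t'',a')=m+1\ge1$. Choose neighbors $t,t'$ of $t''$ with $d(t,a)=d(t',a')=m$. They satisfy
$$d(x',t)=d(x',t')=h+1. \tag{2}$$
The maximality of $h$ gives $d(t,a')=d(t',a)=m+1$. So $t$ and $t'$ are distinct vertices of the convex set $N_{aa'}$ with a common neighbor $t''$ outside it. Hence they are adjacent, and $tt'\parallel aa'$.

Next, $t\in I(x',a)\subseteq N_{xx'}$. On the other hand $t'\notin N_{xx'}$, because $a\in N_{xx'}$ and $a'\in I(a,t')\setminus N_{xx'}$. If $t\in W_{x'x}$, then $tt'$ leaves $W_{x'x}$, and (a) contradicts (2). Thus $t\in W_{xx'}$, and so $d(x,t)=h$ and $d(x,t')=h+1$.

Since $h+m=k$, we have $t\in I(a,x)$. Finally, $x\in W_{tt'}=W_{tt''}$ by (b), and $x'\in W_{t''t}$ by (2). Hence $tt''\parallel xx'$. ∎

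The *perimeter* of three vertices, not necessarily distinct, is
$$\operatorname{per}(u,v,w)=d(u,v)+d(v,w)+d(w,u).$$
The triangle inequality gives
$$z\in I(v,w)\ \Longrightarrow\ \operatorname{per}(u,v,z)\le\operatorname{per}(u,v,w). \tag{3}$$

A *fork* is a triple of edges $(aa';xx',yy')$ such that $xx'$ and $yy'$ leave $W_{aa'}$ and
$$d(x',y')=d(x,y)+2.$$
Thus there is a geodesic $x',x,\dots,y,y'$, possibly with $x=y$. The *size* of the fork is $\operatorname{per}(a,x,y)$. By Lemma 1(a), every fork satisfies
$$\operatorname{per}(a,x,y')=\operatorname{per}(a,x,y)+2. \tag{4}$$

**Lemma 2.** *Suppose that $xx'$ leaves $W_{aa'}$ and $z\in W_{xx'}\setminus W_{aa'}$. Then there is a fork $(aa';xx',yy')$ of size at most*
$$\operatorname{per}(a,x,z)-2=\operatorname{per}(a,x',z)-4.$$

*Proof.* A geodesic from $x$ to $z$ traverses an edge $yy'$ leaving $W_{aa'}$. It remains a geodesic when $x'$ is prefixed to it, so we have a fork. The bound follows from (3) and (4). The equality holds because $d(z,x')=d(z,x)+1$ and, by Lemma 1(a), $d(a,x')=d(a,x)+1$. ∎

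**Lemma 3.** *If $G$ has a fork, then it has a fork $(aa';xx',yy')$ of minimum size in which both $xx'$ and $yy'$ are parallel to $aa'$.*

*Proof.* Take a fork $(aa';xx',yy')$ of minimum size $s$. Note that $y'\in W_{xx'}\setminus W_{aa'}$.

Suppose that $xx'$ is not parallel to $aa'$, and take the triangle of Lemma 1(c). By (3) and (4), both $\operatorname{per}(a,t,y')$ and $\operatorname{per}(t,x,y')$ are at most $s+2$.

- If $y'\in W_{tt'}$, apply Lemma 2 to the edge $tt'$ leaving $W_{aa'}$, with $z=y'$.
- Otherwise $y'\notin W_{tt''}$ by Lemma 1(b). Apply Lemma 2 to the edge $xx'$ leaving $W_{tt''}$, with $z=y'$.

In either case we obtain a fork of size at most $s$ whose first two edges are parallel. So we may assume that $xx'\parallel aa'$.

Now $a'\in I(a,x')$ and $a,x'\in W_{yy'}$. If $N_{yy'}$ is convex, then $a'\in N_{yy'}$, and Lemma 1(a) gives $yy'\parallel aa'$.

Otherwise $yy'$ lies in a gated clique, in which $y$ is the gate of both $a$ and $x'$. Since $d(a',y')\le d(a',y)$, the gate $y''$ of $a'$ differs from $y$. Hence $yy''\parallel aa'$, and
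$$d(x',y'')=d(x',y)+1=d(x,y)+2.$$
So $(aa';xx',yy'')$ is the required fork. ∎

## 3. Coherent sets

Call $S\subseteq V$ *coherent* if $G[S]$ is connected and
$$W_{aa'}\cap S=W_{xx'}\cap S$$
whenever $aa'$ and $xx'$ are edges of $G[S]$ and $xx'$ leaves $W_{aa'}$. All distances are still measured in $G$.

By Lemma 1(a), the relation "$xx'$ leaves $W_{aa'}$" is symmetric. Lemma 2 therefore has the following two consequences.

- **(C1)** If $G$ has no fork, then $V$ is coherent.
- **(C2)** If all forks have size at least $s$, then every connected set whose triples all have perimeter at most $s+3$ is coherent.

For a coherent set $S$, let $\mathcal W(S)$ be the set of all subsets $W_{bc}\cap S$, where $bc$ is an edge of $G[S]$. Coherence says that each such edge $bc$ leaves exactly one member of $\mathcal W(S)$, namely $W_{bc}\cap S$. A set *splits* $T$ if it contains some but not all elements of $T$.

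**Lemma 4.** *Let $S$ be coherent and $u,v,w\in S$. Then*
$$d(u,v)=|\{W\in\mathcal W(S):u\in W,\ v\notin W\}|,$$
*and $\operatorname{per}(u,v,w)$ is the number of members of $\mathcal W(S)$ that split $\{u,v,w\}$.*

*Proof.* Fix $u$. Both sides of the formula vanish at $v=u$. When $v$ moves along an edge $bc$ of $G[S]$, it leaves only the member $W_{bc}\cap S$ and enters only the member $W_{cb}\cap S$. So the right side changes by $1$ if $u\in W_{bc}$, by $-1$ if $u\in W_{cb}$, and by $0$ otherwise. The left side changes in the same way, and the formula follows by connectivity.

In the sum $d(u,v)+d(v,w)+d(w,u)$, each member that splits $\{u,v,w\}$ is counted exactly once, and no other member is counted. ∎

**Lemma 5.** *If $G$ has no fork, then $G$ is a partial Hamming graph.*

*Proof.* By (C1), $V$ is coherent. For $W,W'\in\mathcal W(V)$, write $W\approx W'$ if $W=W'$ or if $(W,W')=(W_{ab},W_{ba})$ for some edge $ab$. This relation is reflexive and symmetric.

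For transitivity it suffices to show that $W_{aa'}=W_{xx'}$ implies $W_{a'a}\approx W_{x'x}$. Here $xx'$ leaves $W_{aa'}$. If the two edges are parallel, coherence gives $W_{a'a}=W_{x'x}$. Otherwise take the triangle of Lemma 1(c). Coherence and Lemma 1(b) give
$$W_{a'a}=W_{t't}=W_{t't''}\approx W_{t''t'}=W_{t''t}=W_{x'x}.$$

The members of an equivalence class are pairwise disjoint. They also cover $V$: if an edge $bc$ leaves a member $W$, then $W=W_{bc}$ and $c\in W_{cb}\approx W$, so no edge leaves their union.

For each class $i$, let $\pi_i(v)$ be its member containing $v$. Then (1) is the formula of Lemma 4. ∎

**Lemma 6.** *If $(aa';xx',yy')$ is a fork of minimum size $s$, then $\operatorname{co}\{a,x,y\}$ has at most $2^s$ vertices and does not contain $a'$.*

*Proof.* Put $T=\{a,x,y\}$. Call $S$ *admissible* if $T\subseteq S\subseteq\operatorname{co}(T)$, the set $S$ is coherent, and every member of $\mathcal W(S)$ splits $T$.

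By Lemma 4, an admissible set satisfies $|\mathcal W(S)|=s$. The same lemma then shows that all triples in $S$ have perimeter at most $s$. It also shows that the members of $\mathcal W(S)$ distinguish the vertices of $S$, so $|S|\le2^s$.

*An admissible set exists.* Let $S$ be the vertex set of three geodesics joining $a$ to $x$, $x$ to $y$, and $y$ to $a$. They form a closed walk of length $s$, so all triples in $S$ have perimeter at most $s$. By (C2), $S$ is coherent. Each $W\in\mathcal W(S)$ is a nonempty proper subset of $S$, so some edge $bc$ of one of the three geodesics, suitably oriented, leaves it. Then $W=W_{bc}\cap S$ contains exactly one end of that geodesic, and so it splits $T$.

*A nonconvex admissible set $S$ can be enlarged.* There are $u,v\in S$ and a neighbor $w$ of $u$ with $w\in I(u,v)\setminus S$. Put $S'=S\cup\{w\}\subseteq\operatorname{co}(T)$. Replacing $w$ by $u$ shows that all triples in $S'$ have perimeter at most $s+2$. By (C2), $S'$ is coherent.

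Let $W\in\mathcal W(S')$. It is left by an edge of $G[S]$, by $uw$, or by $wu$. In the last two cases $W$ equals $W_{uw}\cap S'$ or $W_{wu}\cap S'$, and so contains exactly one of $u,v$. Since $G[S]$ is connected, in every case some edge $bc$ of $G[S]$ leaves $W$. Therefore $W\cap S=W_{bc}\cap S\in\mathcal W(S)$, and $W$ splits $T$. Thus $S'$ is admissible.

A largest admissible set is consequently convex, so it equals $\operatorname{co}(T)$. If it contained $a'$, then $W_{aa'}$ would split $T$. But $T\subseteq W_{aa'}$. ∎

## 4. Proof of Theorem A

**(1)⇒(2).** This direction is known [4, 5]; we include the short argument. By (1), $z\in I(u,v)$ if and only if $\pi_i(z)\in\{\pi_i(u),\pi_i(v)\}$ for all $i$. So the preimage of any set under any $\pi_i$ is convex. If the edge $ab$ changes coordinate $i$, then $W_{ab}=\pi_i^{-1}(\pi_i(a))$. Hence $W_{ab}$, its complement and $N_{ab}$ are convex. In particular, $G$ is tame.

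Let $K$ be a copoint at $v$. Unless $G$ is a single vertex, $K$ is nonempty. Choose $u\in K$ nearest to $v$, and a neighbor $u'$ of $u$ in $I(u,v)$. Then $u'\notin K$, so the convexity of $K$ gives $K\cap W_{u'u}=\emptyset$. Since $v\in W_{u'u}$, maximality gives $K=V\setminus W_{u'u}$. Thus $\operatorname{Att}(K)=\operatorname{co}(K\cup\{v\})\cap W_{u'u}$ is convex.

**(2)⇒(3).** Take $G$ itself as the subgraph.

**(3)⇒(1).** Suppose that $G$ is tame and is not a partial Hamming graph. By Lemma 5 it has a fork. Choose $(aa';xx',yy')$ as in Lemma 3, and let $F$ be any convex subgraph containing $a',x,y$. We show that $F$ is not Att-convex.

Intervals in $F$ are the same as in $G$. By parallelism,
$$a,x'\in I(a',x),\qquad y'\in I(a',y),\qquad a'\in I(a,x')\cap I(a,y'). \tag{5}$$
In particular, $F$ contains all the vertices of the fork. By Lemma 6 and Zorn's lemma, $F$ has a copoint $K$ at $a'$ containing $a,x,y$.

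By (5), both $x'$ and $y'$ lie in $\operatorname{co}(K\cup\{a'\})$, and neither lies in $K$. So $x',y'\in\operatorname{Att}(K)$. But $x\in I(x',y')\cap K$, so $\operatorname{Att}(K)$ is not convex. ∎

## 5. Proof of Theorem B

For (1)⇒(3), take $G$ itself and apply Theorem A.

For (3)⇒(2), let $F$ be a connected, induced, Att-convex subgraph containing $I(u,v)$. It is bipartite, so it is a partial cube by Theorem A. Moreover $I_F(u,v)=I(u,v)$, and intervals of a partial cube induce partial cubes.

It remains to prove (2)⇒(1). Assume that $G$ is bipartite and that every graph
$$H(u,v):=G[I(u,v)]$$
is a partial cube.

We recall some elementary facts about a partial cube $J$, embedded isometrically in a hypercube. A *class* of $J$ is the set of all unoriented edges that change a given nonconstant coordinate. Classes do not depend on the embedding: two edges lie in the same class exactly when, suitably oriented, they are parallel in $J$. The edges of a geodesic lie in distinct classes.

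A class *separates* $p$ and $q$ if they differ in its coordinate. The *trace* of a class on a subgraph is the set of its edges in that subgraph. The interval $I_J(p,q)$ consists of the vertices that agree with $p$ in every coordinate in which $p$ and $q$ agree. Hence:

- **(F1)** $J[I_J(p,q)]$ is convex in $J$. A class of $J$ has a nonempty trace on it if and only if the class separates $p$ and $q$. These traces are exactly the classes of $J[I_J(p,q)]$.
- **(F2)** An edge incident with $p$ or $q$ lies in $J[I_J(p,q)]$ if and only if its class separates $p$ and $q$.

Since $G$ is bipartite, we also have:

- **(F3)** If $pp'$ is an edge of $G$, then one of $H(p,q)$ and $H(p',q)$ contains the other.

**Lemma 7.** *Let $uu'$ and $vv'$ be edges of $G$. One of the four graphs $H(p,q)$, with $p\in\{u,u'\}$ and $q\in\{v,v'\}$, contains the other three. If $J$ is this graph, then $d_J(p,q)=d(p,q)$ and $I_J(p,q)=I(p,q)$ for all four pairs.*

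*Proof.* Suppose that two of the four distances differ by $2$, say $d(u',v')=d(u,v)+2$. Then $u$ and $v$ lie on a common $(u',v')$-geodesic, and $H(u',v')$ contains the other three graphs.

Otherwise, after renaming,
$$d(u,v)=d(u',v')=k,\qquad d(u,v')=d(u',v)=k+1.$$
The graph $J=H(u,v')$ contains $H(u,v)$ and $H(u',v')$. By (F1) it has exactly $k+1$ classes. Since $d_J(u',v)\ge k+1$, all of them separate $u'$ and $v$. So every vertex of $J$ lies on a $(u',v)$-path of length $k+1$, that is, $I(u,v')\subseteq I(u',v)$. By symmetry these two intervals are equal.

The last assertion holds because $J$ contains all geodesics of $G$ between the pairs in question. ∎

By Djoković's theorem it suffices to show that each $W_{ab}$ is convex. Suppose that one is not. Then there is a geodesic $v_0,v_1,\dots,v_{n+1}$, with $n\ge1$, such that
$$v_0,v_{n+1}\in W_{ab},\qquad v_1,\dots,v_n\in W_{ba}.$$

Put $h_0=\{v_0v_1\}$ and $h_{n+1}=\{v_nv_{n+1}\}$. Call a vertex $u$ *linked* if there are classes $h_j$ of $H(u,v_j)$, for $1\le j\le n$, such that
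$$h_j\cap h_{j+1}\ne\emptyset\qquad(0\le j\le n).$$
The vertex $v_0$ is not linked, because $v_{n+1}\notin I(v_0,v_n)$. We obtain a contradiction by showing that $a$ is linked and that this property propagates along a geodesic from $a$ to $v_0$.

**Step 1: $a$ is linked.** For $1\le j\le n$, the edge $ab$ lies in $H(a,v_j)$. Let $h_j$ be its class there. Then $h_1,\dots,h_n$ all contain $ab$.

The edges $ab$ and $v_0v_1$ are parallel in $G$. For these edges the graph $J$ of Lemma 7 is $H(a,v_1)$, so they are also parallel in $H(a,v_1)$. Hence $v_0v_1\in h_1$. In the same way $v_nv_{n+1}\in h_n$.

**Step 2: if $u,u'$ are consecutive vertices of a geodesic from $a$ to $v_0$ and $u$ is linked, then $u'$ is linked.** Let $h_1,\dots,h_n$ be classes witnessing that $u$ is linked. For $0\le j\le n$, let $J_j$ be the partial cube that Lemma 7 provides for the edges $uu'$ and $v_jv_{j+1}$.

By (F1), each of $h_j$ and $h_{j+1}$ is contained in a class of $J_j$. Since they meet, they are contained in the same class, which we call $E_j$. For $1\le j\le n$, the class $h_j$ is then the trace on $H(u,v_j)$ of both $E_{j-1}$ and $E_j$. So each of these two classes separates $u$ and $v_j$ in its own partial cube, and (F2) gives
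$$uu'\in E_{j-1}\iff uu'\in h_j\iff uu'\in E_j. \tag{6}$$

Since $d(a,v_1)=d(a,v_0)+1$, the edges $uu'$ and $v_0v_1$ are distinct edges of a $(u,v_1)$-geodesic. Hence $uu'\notin h_1$. By (6), $uu'$ belongs to none of $E_0,\dots,E_n$. Therefore both $E_{j-1}$ and $E_j$ separate $u'$ and $v_j$, for $1\le j\le n$.

By (F1), the trace of $E_j$ on $H(u',v_j)$ is a class of that graph. It meets $h_j$, because the two are nonempty traces of $E_j$ on graphs that are nested by (F3). No other class of $H(u',v_j)$ meets $h_j$, since the others are traces of other classes of $J_j$. The same reasoning applies to $E_{j-1}$ in $J_{j-1}$. Consequently $E_{j-1}$ and $E_j$ have the same trace on $H(u',v_j)$, namely its unique class meeting $h_j$. Call this class $h'_j$.

For $1\le j<n$, the classes $h'_j$ and $h'_{j+1}$ are nonempty traces of $E_j$ on nested graphs, so they meet. The edge $v_0v_1$ belongs to $E_0$, which separates $u'$ and $v_1$, so $v_0v_1\in h'_1$ by (F2). Similarly $v_nv_{n+1}\in h'_n$. Thus $u'$ is linked.

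Steps 1 and 2 show that $v_0$ is linked, a contradiction. ∎

## 6. The pre-hull number, and sharpness

*Proof of Corollary C.* By Theorems A and B, it suffices to show that every graph with $ph\le1$ is Att-convex. For bipartite graphs this is in [10], and the following argument works in general.

Let $x,y$ be distinct attaching points of a copoint $K$. Since $ph\le1$ and $y\in\operatorname{co}(K\cup\{x\})\setminus K$, there is $p\in K$ with $y\in I(x,p)$. If some $z\in I(x,y)$ belonged to $K$, then $y\in I(z,p)\subseteq K$, which is false. Therefore
$$I(x,y)\subseteq\operatorname{co}(K\cup\{x\})\setminus K=\operatorname{Att}(K).\qquad∎$$

**The two conditions in Theorem A(2) are independent.** The graph $K_{2,3}$ is tame and is not a partial cube, so it is not Att-convex.

Conversely, consider the odd cycle $C_{2k+1}$ with $k\ge2$. Its copoints are the arcs with $k+1$ vertices. For a vertex outside such an arc, the geodesics to the two ends of the arc cover the rest of the cycle. So $ph(C_{2k+1})\le1$, and the cycle is Att-convex. It is not tame: no edge lies in a gated clique, and $N_{ab}$ omits exactly one vertex and is not convex. Thus tameness cannot be omitted from Theorem A or Corollary C, even for graphs of large girth.

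**Two vertices do not suffice for tame graphs.** Let $R$ consist of two triangles $s_1s_2s_3$ and $t_1t_2t_3$, joined by three paths $s_im_it_i$. For $i\ne j$, the hexagon $s_im_it_it_jm_js_j$ is convex. Indeed, a detour through the third path either has length $2$ and joins adjacent vertices, or has length $4$ and joins vertices at distance at most $3$.

Any two vertices of $R$ lie in one of these hexagons. So any two vertices lie in a convex Att-convex subgraph, and every interval induces a partial cube.

The graph $R$ is tame. A vertex with index $i$ has gates $s_i$ and $t_i$ in the two triangles. Each remaining edge is gated, because it lies in a convex hexagon together with any given vertex.

However, $m_2,m_3\in W_{s_1m_1}$, while $t_2\in I(m_2,m_3)\setminus W_{s_1m_1}$. So $R$ is not a partial Hamming graph. Hence the number three in Theorem A(3) is optimal, and the interval criterion of Theorem B does not extend from bipartite graphs to tame graphs.
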